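\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{thmA}{Theorem \ref{thm.regular}}
\newtheorem*{thmB}{Theorem \ref{thm.singular}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\mathbin{\restriction}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\Erdos}{Erd\H{o}s}
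\newcommand{\Lauchli}{L\"{a}uchli}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Big Ramsey degrees at uncountable cardinals]{Big Ramsey degrees of Henson graphs and hypergraphs at measurable and singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the Ramsey theory of uncountable universal structures to classes with forbidden substructures.
We prove that if $\kappa$ is indestructibly supercompact, then the universal $K_m$-free graph of cardinality $\kappa$ has finite big Ramsey degrees, even for colorings with fewer than $\kappa$ colors.
The same holds for every finitely constrained binary free amalgamation class, for uniform hypergraphs, and for uniform hypergraphs omitting a clique.
We also prove that all of these structures have finite big Ramsey degrees after Prikry forcing, when $\kappa$ has become singular.
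\end{abstract}

\maketitle

\section{Introduction}

The study of big Ramsey degrees at uncountable cardinals grew out of Shelah's Halpern--\Lauchli\ Theorem for trees of measurable height \cite{Shelah91}.
D\v{z}amonja, Larson, and Mitchell used it to show that the saturated linear order \cite{DLMQ} and the saturated graph \cite{DLMR} of cardinality $\kappa$ have finite big Ramsey degrees, provided $\kappa$ stays measurable after enough Cohen subsets are added to it.
Both structures can be represented on the full binary tree in such a way that every strong subtree carries a copy.
Strong subtrees do not respect a ban on triangles, and as far as we know the corresponding problem for the triangle-free graph has remained open.
This article solves it, for all Henson graphs and for a large class of other structures.

\begin{defn}
For a structure $\bK$, we write $\bK\to(\bK)^n_{\theta,t}$ if for every $c:[\bK]^n\to\theta$ there is a substructure $\bK'$ isomorphic to $\bK$ such that $c$ takes at most $t$ values on $[\bK']^n$.
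We say that $\bK$ has {\em finite big Ramsey degrees} if for each $n<\om$ there is a $t<\om$ such that $\bK\to(\bK)^n_{\theta,t}$ for all finite $\theta$.
\end{defn}

In a finite relational language this agrees with the usual definition, which treats one isomorphism type at a time.
Throughout, $2\le r<\om$, and $\cL$ is a finite relational language whose symbols have arity at most $r$.

\begin{defn}
\begin{enumerate}
\item A nonempty finite $\cL$-structure is {\em $r$-irreducible} if each set of at least $2$ and at most $r$ of its points is contained in a tuple belonging to one of its relations.
\item Given a set $\cF$ of finite structures, a structure is {\em $\cF$-free} if no member of $\cF$ embeds into it.
\item An $\cF$-free structure of cardinality $\kappa$ is {\em universal} if every $\cF$-free structure of cardinality at most $\kappa$ embeds into it.
\end{enumerate}
\end{defn}

We will consider finite sets $\cF$ of $r$-irreducible structures.
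For $r=2$, these define exactly the finitely constrained binary free amalgamation classes, such as the $K_m$-free graphs.
For larger $r$, the examples include the $r$-uniform hypergraphs, with or without a forbidden clique $K^{(r)}_m$.
(To obtain these, keep as edges only those $r$-sets all of whose enumerations are in the relation, and forbid the structures which yield $K^{(r)}_m$.)
The saturated structures at inaccessible cardinals are universal, as are the special structures at singular strong limit cardinals.

Two limitations are easy to see.

\begin{fact}\label{fact.limits}
Let $m\ge 3$, and let $\bK$ be a universal $K_m$-free graph of uncountable cardinality $\kappa$.
\begin{enumerate}
\item If $\cf(\kappa)$ is uncountable and not weakly compact in $L$, then $\bK$ does not have finite big Ramsey degrees.
\item If $\cf(\kappa)=\om$, then $\bK\to(\bK)^1_{\om,t}$ fails for all $t<\om$.
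\end{enumerate}
\end{fact}

\begin{proof}
Divide $\bK$ into $\mu=\cf(\kappa)$ pieces of size less than $\kappa$.
Every copy of $\bK$ contains a set which meets $\mu$ pieces, and (2) follows.
For (1), Todorcevic proved that $\mu\nrightarrow[\mu]^2_\om$ when $\mu$ is regular, uncountable, and not weakly compact in $L$ (see \cite{Walks}).
Apply such a coloring to pairs of pieces and reduce it modulo any finite $\theta$.
\end{proof}

We recall the relevant earlier work.
In the countable setting, Dobrinen proved that the Henson graphs have finite big Ramsey degrees \cite{DobH3,DobHk}, and Zucker extended this to all finitely constrained binary free amalgamation classes \cite{Zucker}.
The exact degrees were found in \cite{Exact}.
Countable hypergraphs without forbidden substructures were treated in \cite{BCHKV} and \cite{BCRHKK}.
In the uncountable setting, Dobrinen and Hathaway \cite{DH} studied the Halpern--\Lauchli\ Theorem for products of trees, and Zhang \cite{Zhang} proved a tail-cone version and applied it to products of saturated linear orders; see also the survey \cite{DobRIMS}.
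None of these uncountable results allows forbidden cliques.
Our first theorem does.

\begin{thm}\label{thm.regular}
Let $\cF$ be a finite set of $r$-irreducible $\cL$-structures and let $1\le n<\om$.
There is a $t<\om$ with the following property.
If $\kappa$ is measurable in every generic extension by $\kappa$-directed closed forcing, then $\bK\to(\bK)^n_{\theta,t}$ for every universal $\cF$-free structure $\bK$ of cardinality $\kappa$ and every $\theta<\kappa$.
\end{thm}

Dobrinen and Shelah \cite{DS} showed how to carry the Halpern--\Lauchli\ Theorem through Prikry forcing.
Their idea is to replace a name for a coloring by ground model colorings indexed by Prikry stems, and to homogenize these along many generic branches until only the length of the stem matters.
The remaining dependence is removed by a partition theorem on $\om$.
We use this idea to obtain finite big Ramsey degrees at a singular cardinal.
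This appears to be new even for the universal graph.

\begin{thm}\label{thm.singular}
Let $\cF$ be a finite set of $r$-irreducible $\cL$-structures.
Suppose that $\kappa$ is strongly compact in every generic extension by $\kappa$-directed closed forcing, and let $U$ be a normal measure on $\kappa$.
After Prikry forcing with $U$, every universal $\cF$-free structure of cardinality $\kappa$ has finite big Ramsey degrees.
\end{thm}

By Laver's theorem \cite{Laver}, a supercompact cardinal can be made indestructible under $\kappa$-directed closed forcing, so we have the following corollary.

\begin{cor}
Relative to a supercompact cardinal, each of the following is consistent.
\begin{enumerate}
\item There is a measurable $\kappa$ such that for all $m\ge 3$, the saturated $K_m$-free graph of cardinality $\kappa$ has finite big Ramsey degrees.
\item There is a singular strong limit $\kappa$ such that for all $m\ge 3$, the special $K_m$-free graph of cardinality $\kappa$ has finite big Ramsey degrees.
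\end{enumerate}
\end{cor}

Several ingredients come from earlier papers.
The forcing argument is Harrington's, as developed for uncountable trees in \cite{Shelah91}, \cite{Zhang}, and \cite{DS}; in particular, Lemma \ref{lem.homog} is a form of Lemma 4.1 of \cite{Shelah91}.
Forcing without creating new fragments of forbidden structures is due to Dobrinen \cite{DobH3}.
Our self-embeddings and Lemma \ref{lem.copy} are modeled on Zucker's aged embeddings and his bounds on envelopes \cite{Zucker}, and the use of several sorts of nodes follows \cite{BCHKV}.

The countable proofs treat one finite configuration at a time, with a forcing designed for that configuration, and then take a fusion.
No such fusion is available at limit stages below $\kappa$.
The new device here is a single forcing in which restrictions are recorded as separate {\em promises}.
A promise is released at the stage when the structure being embedded needs to break it, and this does not disturb the colors already decided for the other configurations (Lemma \ref{lem.continue}).

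\section{Trees of types with forbidden substructures}\label{sec.trees}

We write $[M]^{\le k}$ for the set of {\em nonempty} subsets of $M$ of size at most $k$.

\begin{defn}
Let $\Sigma$ be a finite set with a distinguished element $0$.
A {\em labelled structure} is a linearly ordered set $M$ together with a label $M(a)\in\Sigma$ for each $a\in[M]^{\le r}$.
Embeddings preserve the order and the labels.
A labelled structure is {\em complete} if none of its labels is $0$.
\end{defn}

Fix $\cF$ as in the main theorems.
Let $\Sigma$ consist of $0$ and all $\cL$-structures on the ordinals $1,\dots,r$.
For a linearly ordered $\cL$-structure $M$, let $M^\sharp$ be the complete labelled structure in which the label of $a$ is the order-isomorphic copy of $M\re a$ on $|a|$.
Let $\cG$ be the finite set of all $F^\sharp$, where $F\in\cF$ is linearly ordered in any way.

\begin{lem}\label{lem.decode}
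For each $\cG$-free labelled structure $N$, there is an $\cF$-free $\cL$-structure $N^\flat$ on a subset of $N$ such that every embedding of any $M^\sharp$ into $N$ is an embedding of $M$ into $N^\flat$.
\end{lem}

\begin{proof}
Call $a\in[N]^{\le r}$ {\em sound} if $N\re a=E_a^\sharp$ for some, necessarily unique, $\cL$-structure $E_a$ on $a$.
If $a$ is sound and $\emptyset\ne b\sse a$, then $b$ is sound and $E_b=E_a\re b$.
Let $N^\flat$ consist of the sound points.
Put a tuple into a relation if its range $a$ is sound and it belongs to that relation in $E_a$.
Then $N^\flat\re a=E_a$ for all sound $a$, which gives the statement about embeddings.
If a copy $F$ of a member of $\cF$ were contained in $N^\flat$, then all members of $[F]^{\le r}$ would be sound by $r$-irreducibility, so $N\re F=F^\sharp$, a contradiction.
\end{proof}

Fix an inaccessible cardinal $\kappa$, and an integer $f\ge r$ bounding the sizes of the members of $\cG$.
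Let $\Gamma$ be the ordered sum of one copy of each $\cG$-free labelled structure of size at most $f$, where sets meeting two summands have label $0$.
Then $\Gamma$ is finite and $\cG$-free.

\begin{defn}\label{defn.N}
We build a labelled structure $N$ from consecutive blocks $B_\xi$, $\xi<\kappa$.
Suppose that $N_\xi=\bigcup_{\zeta<\xi}B_\zeta$ has been built.
\begin{enumerate}
\item For $1\le k<r$, a {\em node of sort $k$ on level $\xi$} is a function $t:[N_\xi]^{\le r-k}\to\Sigma$, tagged with $k$ and $\xi$.
Let $T(\xi)$ be the set of nodes on level $\xi$.
\item For $s\in T(\xi)$ of sort $1$ and $\sigma\in\Sigma$, consider the extension of $N_\xi$ by a last vertex $v=v_{s,\sigma}$, with $N(\{v\})=\sigma$ and $N(b\cup\{v\})=s(b)$.
\item The block $B_\xi$ consists of a copy $\Gamma_\xi$ of $\Gamma$ followed, in any well-order, by those $v_{s,\sigma}$ for which this extension is $\cG$-free.
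All members of $[N_{\xi+1}]^{\le r}$ which have not yet been labelled get label $0$.
\end{enumerate}
\end{defn}

A node of sort $k$ describes how a set of $k$ later vertices might be attached to $N_\xi$.
The structure $N$ has order type $\kappa$, and we take it and the tree $T=\bigcup_{\xi<\kappa}T(\xi)$ to be subsets of $V_\kappa$.

\begin{notation}
The restriction of a node $t$ to subsets of $N_\xi$ is denoted by $t\re\xi$.
Restrictions of sets, sequences, and functions with values in $T$ are taken pointwise.
A {\em zero extension} of a node is an extension to a higher level in which all new values are $0$.

If $t$ has sort $k\le r-2$ and level above $\xi$, and $v=v_{s,\sigma}\in B_\xi$, then $t^v\in T(\xi)$ is the node of sort $k+1$ given by $t^v(b)=t(b\cup\{v\})$.
Requirements on $t^v$ are void when $t$ has sort $r-1$.
In particular, a reader interested only in graphs may ignore them all.
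\end{notation}

\begin{defn}\label{defn.assignment}
\begin{enumerate}
\item An {\em obstruction} is a pair $(F,A)$, where $F\in\cG$ and $A$ is a nonempty proper final segment of $F$.
\item An {\em assignment} for $(F,A)$ on level $\xi$ is a map $\vp:[A]^{\le r-1}\to T(\xi)$ such that each $\vp(a)$ has sort $|a|$.
We regard $(F,A)$ as part of $\vp$.
\item An embedding $e:F\setminus A\to N_\xi$ {\em realizes} $\vp$ if
\[
\vp(a)(e[b])=F(a\cup b)
\]
for all $a\in[A]^{\le r-1}$ and $b\in[F\setminus A]^{\le r-|a|}$.
\item Let $\xi\le\eta$, let $Y\sse T(\eta)$ be finite, and let $X=Y\re\xi$.
Then $Y$ {\em plainly extends} $X$ if restriction to level $\xi$ is one-to-one on $Y$, and $\vp\re\xi$ is realized whenever $\vp$ is a realized assignment with values in $Y$.
\end{enumerate}
\end{defn}

The following facts are immediate, since the members of $\cG$ are complete.

\begin{fact}\label{fact.basic}
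\begin{enumerate}
\item A finite complete substructure of $N$ whose last point is in $B_\xi$ is either contained in $\Gamma_\xi$, or consists of one vertex $v_{s,\sigma}$ and a subset of $N_\xi$.
Hence $N$ is $\cG$-free.
\item If $e$ realizes $\vp$, then $\vp(a)(\{x\})\ne 0$ for all $a$ and all $x\in\ran(e)$.
So if even one $\vp(a)$ is a zero extension of $\vp(a)\re\xi$, then $e$ realizes $\vp\re\xi$.
\item Whether $v_{s,\sigma}$ belongs to $N$ depends only on $\sigma$ and on which assignments with $|A|=1$ and value $s$ are realized.
\item If $Y$ plainly extends $Y\re\xi$, then so does each subset of $Y$ over its own restriction.
For intermediate levels $\xi'$, the set $Y$ plainly extends $Y\re\xi'$, which plainly extends $Y\re\xi$.
\end{enumerate}
\end{fact}

\begin{defn}\label{defn.selfemb}
A {\em self-embedding} is a sort-preserving map $h:T\to T$ for which there is a strictly increasing {\em level map} $g:\kappa\to\kappa$ such that $h[T(\xi)]\sse T(g(\xi))$, $h(t\re\xi)=h(t)\re g(\xi)$, and (a) and (b) below hold.
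\begin{enumerate}
\item[(a)] An assignment $\vp$ is realized if and only if $h\circ\vp$ is realized.
\end{enumerate}
By (a) and Fact \ref{fact.basic} (3), we may define $\hat h:N\to N$ by sending $v_{s,\sigma}$ to $v_{h(s),\sigma}$ and sending $\Gamma_\xi$ isomorphically onto $\Gamma_{g(\xi)}$.
\begin{enumerate}
\item[(b)] If $t$ has level above $\xi$, then
\begin{enumerate}
\item[(i)] $h(t)(\hat h[b])=t(b)$ for all $b\sse N_{\xi+1}$ in the domain of $t$;
\item[(ii)] $h(t)^{\hat h(v)}=h(t^v)$ whenever $v=v_{s,\sigma}\in B_\xi$ and $t(\{v\})\ne 0$;
\item[(iii)] $h(t)$ is $0$ on all other subsets of $N_{g(\xi)+1}$ which meet $B_{g(\xi)}$.
\end{enumerate}
\end{enumerate}
\end{defn}

By induction on levels, $h$ and $\hat h$ are one-to-one, and (i) and (ii) agree where both apply.
The map $\hat h$ preserves labels.
It also preserves the order, except possibly between two vertices $v_{s,\sigma}$ in the same block, and such a pair has label $0$.
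Thus, $\hat h$ is an embedding on every complete substructure of $N$.

\begin{defn}\label{defn.trace}
Fix $1\le d<\om$.
\begin{enumerate}
\item A {\em level set} is a set $X\in[T(\xi)]^{\le d}$ for some $\xi$, and we write $\lev(X)=\xi$.
Let $B(X)$ be the set of vertices $v_{s,\sigma}\in N$ with $s\in X$.
\item A level set $X'\sse T(\xi+1)$ is a {\em successor} of $X\sse T(\xi)$ if each $t\in X'$ satisfies $t\re\xi\in X$ and the following.
Whenever $b$ meets $B_\xi$ and $t(b)\ne0$, either $b\sse\Gamma_\xi$, or else $b\cap B_\xi=\{v\}$ for some $v\in B(X)$ with $t(\{v\})\ne 0$ and $t^v\in X$.
\item A {\em trace of length $R$} is a sequence $\bX=(X_0,\dots,X_R)$ of level sets in which each $X_{i+1}$ plainly extends a successor of $X_i$.
Let $B(\bX)=\bigcup_{i\le R}B(X_i)$.
\end{enumerate}
\end{defn}

The number of successors of a level set has a finite bound $b_d$ which depends only on $d$, $r$, $\cL$, and $\cF$.

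\begin{lem}\label{lem.preserve}
Let $h$ be a self-embedding with level map $g$.
\begin{enumerate}
\item If $Y$ plainly extends $X'\sse T(\xi+1)$, then $h[Y]$ plainly extends $h[X']\re(g(\xi)+1)$.
\item If $\bX$ is a trace, then so is $h(\bX)=(h[X_0],\dots,h[X_R])$, and $B(h(\bX))=\hat h[B(\bX)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (b)(i), distinct members of $h[Y]$ have distinct restrictions to level $g(\xi)+1$.
Suppose that $\vp$ has values in $Y$ and that $h\circ\vp$ is realized.
Then $\vp$ is realized, so some $e$ realizes $\vp\re(\xi+1)$.
Now $\hat h\circ e$ realizes $(h\circ\vp)\re(g(\xi)+1)$.

(2) Let $X'$ be a successor of $X\sse T(\xi)$ and let $t\in X'$.
Suppose that $b\sse N_{g(\xi)+1}$ meets $B_{g(\xi)}$, is not contained in $\Gamma_{g(\xi)}$, and has $h(t)(b)\ne0$.
By (b) and the definition of successor, $b\cap B_{g(\xi)}=\{\hat h(v)\}$ for some $v\in B(X)$ with $t(\{v\})\ne0$ and $t^v\in X$.
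Then $\hat h(v)\in B(h[X])$, $h(t)(\{\hat h(v)\})\ne 0$, and $h(t)^{\hat h(v)}=h(t^v)\in h[X]$.
So $h[X']\re(g(\xi)+1)$ is a successor of $h[X]$, and (1) shows that $h(\bX)$ is a trace.
The last assertion holds by the definition of $\hat h$.
\end{proof}

The next lemma reduces colorings of finite sets to colorings of traces.

\begin{lem}\label{lem.copy}
Given $1\le n<\om$, let $d=2^n$.
There are a level set $X_0\sse T(0)$ and an integer $R\ge 1$, depending only on $n$, $r$, $\cL$, and $\cF$, with the following property.
Let $M$ be a complete $\cG$-free labelled structure on $\kappa$, and let $\Lambda\sse\kappa\setminus\{0\}$ have cardinality $\kappa$.
Then $N$ contains a copy of $M$ each of whose $n$-element subsets is contained in $B(\bX)$, for some trace $\bX=(X_0,\dots,X_R)$ with $\lev(X_i)\in\Lambda$ for all $i\ge1$.
\end{lem}

\begin{proof}
We list {\em tasks} in order type $\kappa$.
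For each $\al<\kappa$ in turn, first list all pairs $(\al,D)$ with $D\in[\al+1]^{\le f}$, and then list $\al$ itself.
Let $\ell$ be an increasing map from the tasks into $\Lambda$.
For the task $(\al,D)$, choose a copy $D^\al\sse\Gamma_{\ell(\al,D)}$ of $M\re D$, and let $\psi$ map $D^\al$ isomorphically onto $D$.
For the task $\al$, we will choose a vertex $v_\al\in B_{\ell(\al)}$ and put $\psi(v_\al)=\al$.

Call a finite set {\em used} if $\psi$ is one-to-one on it, and it consists of some vertices $v_\al$ together with a subset of a single $D^\beta$ lying below all of them.
Either part may be empty.
For $a\in[\kappa]^{\le r-1}$, define a node $t_a$ of sort $|a|$ on level $\ell(\min a)$ by
\begin{equation}
t_a(b)=
\begin{cases}
M(a\cup\psi[b])&\text{if $b$ is used and }a\cap\psi[b]=\emptyset,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $v_\al=v_{s,\sigma}$, where $s=t_{\{\al\}}$ and $\sigma=M(\{\al\})$.
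This is a definition by recursion on $\al$, and the following claim, applied to the part already constructed, will show that $v_\al\in N$.

\begin{claim}\label{claim.used}
If $e$ realizes an assignment whose values are restrictions of nodes $t_a$, then $\ran(e)$ is used and $\psi\circ e$ is an embedding into $M$.
\end{claim}

\begin{proof}
By Fact \ref{fact.basic} (2), $\ran(e)\sse\dom(\psi)$.
By Fact \ref{fact.basic} (1), it consists of vertices $v_\al$ and, below them, a subset of one $D^\beta$.
If $x<v_\al$ are both in $\ran(e)$, then $\psi(x)\le\al$ and $t_{\{\al\}}(\{x\})=N(\{x,v_\al\})\ne0$, so $\psi(x)<\al$.
Thus $\psi$ is increasing on $\ran(e)$.
It preserves labels by the choice of $D^\beta$ and of the $v_\al$.
\end{proof}

If adding $v_\al$ to $N_{\ell(\al)}$ created a copy of a member of $\cG$, then $\psi$ would map it to a copy in $M$: Claim \ref{claim.used} applies to the points below $v_\al$, and $\psi$ sends these below $\al$ because $t_{\{\al\}}$ is nonzero on them.
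So $v_\al\in N$, and $\al\mapsto v_\al$ is an embedding of $M$.
Note that
\begin{equation}\label{eq.section}
t_a(\{v_\al\})\ne0\quad\text{and}\quad(t_a)^{v_\al}=t_{a\cup\{\al\}}\qquad\text{whenever }\al<\min a.
\end{equation}

Now fix $S\in[\kappa]^n$.
For $\xi\le\ell(\max S)$, let
\[
Z_\xi=\{t_a\re\xi:a\in[S]^{\le r-1}\text{ and }\xi\le\ell(\min a)\}.
\]
The set $X_0=Z_0$ depends only on $n$.
Call $\xi\le \ell(\max S)$ {\em critical} if $\xi=0$, or $\xi\in\ell[S]$, or $Z_{\xi+1}$ does not plainly extend $Z_\xi$.
At a critical level of the last kind only, either two of the nodes $t_a$ differ for the first time, or an assignment formed from these nodes is realized for the first time.
Hence the number of nonzero critical levels has a finite bound $R$ as in the statement.
They all lie in $\ran(\ell)$, since at other levels the nodes are extended by zeros.

No level $\xi=\ell(\al)$ with $\al\notin S$ is critical.
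Indeed, each $a$ contributing to $Z_\xi$ has $\min a>\al$.
Given a nonempty used set $b\sse N_{\xi+1}$ of size at most $f$, let $D=\psi[b]$.
Then $D^\al\sse N_\xi$, and the natural bijection from $b$ to $D^\al$ preserves the values of all these $t_a$.
So any difference between two of them, and by Claim \ref{claim.used} any realization, is already present in $N_\xi$.

It follows that $Z_{\xi+1}$ is a successor of $Z_\xi$ for each critical $\xi<\ell(\max S)$.
For $\xi\in\ell[S]$ this holds by (\ref{eq.section}), and otherwise all new nonzero values are on subsets of $\Gamma_\xi$.
If $\xi<\xi'$ are consecutive critical levels, then $Z_{\xi'}$ plainly extends $Z_{\xi+1}$, because differences and realizations have finite witnesses.
Thus, the sets $Z_\xi$ for critical $\xi$ form a trace, and $v_\al\in B(Z_{\ell(\al)})$ for each $\al\in S$.
Lengthen this trace to length $R$ by zero extensions to further levels in $\Lambda$.
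\end{proof}

Lemmas \ref{lem.preserve} and \ref{lem.copy} do not use the regularity of $\kappa$.
Prikry forcing preserves cardinals and does not change $V_\kappa$, so both lemmas hold in a Prikry extension, for the same $N$ and $T$.

\section{Halpern--\Lauchli\ with promises at a measurable cardinal}\label{sec.regular}

Fix $1\le d<\om$.
In this section we prove the following tail-cone theorem.

\begin{thm}\label{thm.HLregular}
Suppose that $\kappa$ is measurable in every generic extension by $\kappa$-directed closed forcing.
For each $\zeta<\kappa$, let $c_\zeta$ be a coloring of the level sets into some $\theta_\zeta<\kappa$.
Then there is a self-embedding $h$, with level map $g$, such that for all $\xi<\kappa$ and all level sets $X\sse T(\xi+1)$,
\[
|\{c_{g(\xi)}(h[Y]):Y\text{ plainly extends }X\}|\le d!.
\]
\end{thm}

The proof uses three lemmas, which will be needed again in Section \ref{sec.singular}.

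\begin{defn}
For a set $I$, a condition $p$ in $\bP(I)$ consists of
\begin{enumerate}
\item[(a)] a height $\hgt(p)<\kappa$ and a set $\dom(p)\sse I$ of size less than $\kappa$;
\item[(b)] a node $p(i)\in T(\hgt(p))$ for each $i\in\dom(p)$;
\item[(c)] a set of {\em promises}. Each is a map $\vp:[A]^{\le r-1}\to\dom(p)$, tagged with an obstruction $(F,A)$, such that $p\circ\vp$ is an assignment which is not realized.
\end{enumerate}
We write $q\le p$ if $\hgt(q)\ge\hgt(p)$, $q(i)$ extends $p(i)$ for all $i\in\dom(p)$, and every promise of $p$ is a promise of $q$.

Let $j:I\to I'$ be one-to-one.
For $p\in\bP(I)$, let $j(p)$ be its copy in $\bP(I')$.
For $q\in\bP(I')$, let $j^*(q)\in\bP(I)$ have the same height as $q$, the nodes $q(j(i))$, and those promises $\vp$ for which $j\circ\vp$ is a promise of $q$.
\end{defn}

\begin{lem}\label{lem.forcing}
\begin{enumerate}
\item $\bP(I)$ is $\kappa$-directed closed and has the $\kappa^+$-chain condition.
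\item If $p\le j^*(q)$, then $j(p)$ and $q$ are compatible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The union of a directed set of fewer than $\kappa$ conditions is a condition, since realizations are finite.
Two conditions of the same height whose nodes agree on their common domain are compatible, so the $\Delta$-System Lemma gives the chain condition.

(2) Take the nodes of $j(p)$, the zero extensions to height $\hgt(p)$ of the nodes of $q$ outside $\ran(j)$, and the promises of both conditions.
A promise of $q$ which is not a promise of $j(p)$ involves a coordinate outside $\ran(j)$, so it is kept by Fact \ref{fact.basic} (2).
\end{proof}

Let $\lambda=\beth_\om(\kappa)$, and let $\dot G(\al)$, $\al<\lambda$, name the branches through $T$ added by $\bP(\lambda)$.
We identify finite subsets of $\lambda$ with increasing sequences $\vec\al$.
For a sequence $\vec z$ and a set $P$ of positions, $\vec z_P$ denotes the corresponding subsequence.

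\begin{thm}[\Erdos--Rado, \cite{ER56}]\label{thm.ER}
If $\mu$ is an infinite cardinal and $k<\om$, then $\beth_k(\mu)^+\to(\mu^+)^{k+1}_\mu$.
\end{thm}

\begin{lem}\label{lem.homog}
For $x\in V_\kappa$ and $\vec\al\in[\lambda]^{\le d}$, let $\dot\tau_x(\vec\al)$ be a $\bP(\lambda)$-name for a member of $V_\kappa$.
Let $\Omega_k=\{k\}\times\kappa$ for $1\le k\le d$.
Then there are a set $H\sse\lambda$ of order type $\kappa$, injections $w_{\vec\al}:\Omega_k\to\lambda$ for $\vec\al\in[H]^k$, an equivalence relation $\approx$ on $\bigcup_k\Omega_k$, and sets $P(\ve)\sse k$ for $\ve\in\Omega_k$, such that the following hold.
\begin{enumerate}
\item[(a)] $w_{\vec\al}(k,i)=\al_i$ for $i<k$.
\item[(b)] $w_{\vec\al}(\ve)=w_{\vec\beta}(\ve')$ if and only if $\ve\approx\ve'$ and $\vec\al_{P(\ve)}=\vec\beta_{P(\ve')}$.
\item[(c)] For $p\in\bP(\Omega_k)$, whether $w_{\vec\al}(p)\Vdash\dot\tau_x(\vec\al)=\nu$ does not depend on $\vec\al\in[H]^k$.
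\item[(d)] If $q\Vdash\dot\tau_x(\vec\al)=\nu$, then $w_{\vec\al}(w_{\vec\al}^*(q))\Vdash\dot\tau_x(\vec\al)=\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $\vec\al$ and $x$, choose a maximal antichain deciding $\dot\tau_x(\vec\al)$.
By the chain condition, there is an injection $w_{\vec\al}$ satisfying (a) whose range contains the domains of all conditions chosen for $\vec\al$.
Suppose that one of these conditions $w_{\vec\al}(p)$ is compatible with $w_{\vec\al}(w^*_{\vec\al}(q))$.
Then $p$ is compatible with $w^*_{\vec\al}(q)$, so $w_{\vec\al}(p)$ is compatible with $q$ by Lemma \ref{lem.forcing} (2).
This gives (d).

Apply Theorem \ref{thm.ER} to $2d$-element sets with $2^\kappa$ colors.
We obtain a set $H_0$ of order type $\kappa$ on which (c) holds, and on which the truth of $w_{\vec\al}(\ve)=w_{\vec\beta}(\ve')$ depends only on $\ve$, $\ve'$, and the order pattern of $(\vec\al,\vec\beta)$.
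Let $H$ consist of the elements of $H_0$ in nonzero limit positions.
The rest is the argument for the canonical Ramsey theorem \cite{ER50}.

Let $P(\ve)$ be the set of $i$ such that changing only the $i$-th entry of $\vec\al$, within $H_0$, changes $w_{\vec\al}(\ve)$.
Two increasing sequences can each be moved to their coordinatewise maximum by changing one entry at a time, from the top down.
Hence, on $H_0$, the value $w_{\vec\al}(\ve)$ depends only on $\vec\al_{P(\ve)}$.

Put $\ve\approx\ve'$ if $w_{\vec\al}(\ve)=w_{\vec\beta}(\ve')$ for some $\vec\al,\vec\beta$ from $H$, and consider such an equation.
Suppose that $\al_i$ does not occur in $\vec\beta_{P(\ve')}$.
Replace it by the next element of $H_0$, in $\vec\al$ and also in $\vec\beta$ if it occurs there.
The equation persists and its right side is unchanged, so $i\notin P(\ve)$.
By symmetry, $\vec\al_{P(\ve)}=\vec\beta_{P(\ve')}$.
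Conversely, any subset of $H$ of size $|P(\ve)|$ is this common subsequence for some pair from $H_0$ with the same pattern as $(\vec\al,\vec\beta)$.
Together with the previous paragraph, this proves (b).
Finally, (b) shows that $\approx$ is transitive, by using a common subsequence which is sufficiently spread out in $H$.
\end{proof}

A finite set of nodes may be ordered differently at different levels, so we need to keep information about all of its enumerations at once.

\begin{notation}\label{not.template}
Fix names and objects as in Lemma \ref{lem.homog}.
Let $I_\xi$ be the set of pairs $([\ve]_\approx,\vec z\,)$, where $\vec z$ is a one-to-one sequence from $T(\xi)$ of length $|P(\ve)|$.
By (a) and (b), the elements $(k,i)$ with $i<k$ lie in one class $[\ve_0]_\approx$.
We identify $s\in T(\xi)$ with $([\ve_0]_\approx,\lgl s\rgl)$, so that $T(\xi)\sse I_\xi$.

For $i=([\ve]_\approx,\vec z\,)\in I_\eta$ and $\xi<\eta$, let $i\re\xi=([\ve]_\approx,\vec z\re\xi)$, provided $\vec z\re\xi$ is one-to-one.
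The {\em support} of a map into $I_\eta$ is the set of nodes occurring in its values.

A {\em tuple} is a one-to-one enumeration of a level set.
A tuple $\vec s$ of length $k$ from $T(\xi)$ determines the map
\[
\iota_{\vec s}:\Omega_k\to I_\xi,\qquad \iota_{\vec s}(\ve)=([\ve]_\approx,\vec s_{P(\ve)}),
\]
which is one-to-one by (b).
We say that $q\in\bP(I_\xi)$ {\em gives $\vec s$ the $x$-value $\nu$} if
$w_{\vec\al}(\iota_{\vec s}^*(q))\Vdash\dot\tau_x(\vec\al)=\nu$ for some, equivalently all, $\vec\al\in[H]^k$.
\end{notation}

\begin{fact}\label{fact.values}
\begin{enumerate}
\item Given fewer than $\kappa$ many $x$, each $q\in\bP(I_\xi)$ has an extension which gives every tuple from $T(\xi)$ an $x$-value for each of them.
\item For each well-order $\prec$ of $T(\xi)$, there is an injection $j:I_\xi\to\lambda$ such that the following hold for all $\prec$-increasing tuples $\vec s$.
If $q$ gives $\vec s$ the $x$-value $\nu$, then $j(q)\Vdash\dot\tau_x(j(\vec s\,))=\nu$.
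If $p\Vdash\dot\tau_x(j(\vec s\,))=\nu$, then $j^*(p)$ gives $\vec s$ the $x$-value $\nu$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) By Lemma \ref{lem.homog} (d), the $p$ for which $w_{\vec\al}(p)$ decides $\dot\tau_x(\vec\al)$ are dense in $\bP(\Omega_k)$.
Apply Lemma \ref{lem.forcing} (2) to $\iota_{\vec s}$, and repeat for all $\vec s$ and $x$ using closure.

(2) Let $j$ embed $(T(\xi),\prec)$ into $H$, and put $j\circ\iota_{\vec s}=w_{j(\vec s\,)}$ for all $\prec$-increasing $\vec s$.
By Lemma \ref{lem.homog} (b), this is well defined and one-to-one.
Extend it to an injection on all of $I_\xi$.
The first assertion is immediate, and the second is Lemma \ref{lem.homog} (d).
\end{proof}

\begin{defn}\label{defn.system}
A {\em system} of length $\eta\le\kappa$ is a sequence of conditions $q_\xi\in\bP(I_\xi)$, $\xi<\eta$, satisfying the following.
\begin{enumerate}
\item[(S1)] $T(\xi)\sse\dom(q_\xi)$, and every assignment on level $\xi$ which is not realized is a promise of $q_\xi$.
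\item[(S2)] The maps $g(\xi)=\hgt(q_\xi)$ and $h(s)=q_\xi(s)$, for $s\in T(\xi)$, satisfy Definition \ref{defn.selfemb} on the levels below $\eta$.
\item[(S3)] If $\xi<\xi'<\eta$, $i\in I_{\xi'}$, and $i\re\xi\in\dom(q_\xi)$, then $q_{\xi'}(i)$ is defined and extends $q_\xi(i\re\xi)$.
\item[(S4)] Suppose that $\xi<\xi'<\eta$, and that $\vp$ is a map into $I_{\xi'}$ whose support $Y$ plainly extends $Y\re\xi$.
If $\vp\re\xi$ is a promise of $q_\xi$, then $\vp$ is a promise of $q_{\xi'}$.
\end{enumerate}
\end{defn}

Thus, a promise is binding only as long as its support is extended plainly.
A system of length $\kappa$ defines a self-embedding.
If a tuple $\vec t$ on level $\xi'$ plainly extends $\vec s=\vec t\re\xi$, then $\iota^*_{\vec t}(q_{\xi'})\le\iota^*_{\vec s}(q_\xi)$ by (S3) and (S4).
Hence, in this situation,
\begin{equation}\label{eq.inherit}
\text{if $q_\xi$ gives $\vec s$ the $x$-value $\nu$, then $q_{\xi'}$ gives $\vec t$ the $x$-value $\nu$.}
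\end{equation}

\begin{lem}\label{lem.continue}
For each system of length $\eta<\kappa$, there is a $q\in\bP(I_\eta)$ such that adding any $q_\eta\le q$ yields a system of length $\eta+1$.
\end{lem}

\begin{proof}
Let $q$ have height $\sup_{\xi<\eta}(g(\xi)+1)$.
For $t\in T(\eta)$, let $q(t)$ be the node of the same sort which extends all $h(t\re\xi)$, $\xi<\eta$, and obeys Definition \ref{defn.selfemb} (b).
The other members of $\dom(q)$ are those $i\in I_\eta\setminus T(\eta)$ such that $i\re\xi\in\dom(q_\xi)$ for some $\xi<\eta$.
For these, let $q(i)$ be the union of the nodes $q_\xi(i\re\xi)$, extended by zeros on the last block if $\eta$ is a successor.
Since $\kappa$ is inaccessible, the height of $q$ and the size of its domain are less than $\kappa$.
Give $q$ the promises required by (S1) and (S4).
We must check that none of them is already broken.

\begin{claim}\label{claim.reflect}
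If $\vp$ is an assignment on level $\eta$ and $q\circ\vp$ is realized, then $\vp$ is realized.
\end{claim}

\begin{proof}
Let $e:F\setminus A\to N$ realize $q\circ\vp$.
If $\ran(e)\sse N_{g(\xi)}$ for some $\xi<\eta$, then $h\circ(\vp\re\xi)$ is realized, so $\vp\re\xi$ and $\vp$ are realized.
Otherwise $\eta=\xi+1$, and the last point $y$ of $F\setminus A$ has $e(y)\in B_{g(\xi)}$.
By Fact \ref{fact.basic} (2) and Definition \ref{defn.selfemb} (b), $e(y)=\hat h(v)$ for some $v\in B_\xi$, and
\[
\vp(a)(\{v\})=F(a\cup\{y\})\ne0\quad\text{for all }a\in[A]^{\le r-1}.
\]

\noindent{\bf Case 1.} $v\in\Gamma_\xi$, or $F\setminus A=\{y\}$.
Then $\ran(e)\sse\hat h[B_\xi]$ by Fact \ref{fact.basic} (1), and $\hat h^{-1}\circ e$ realizes $\vp$.
\vskip.1in

\noindent{\bf Case 2.} Otherwise.
Then $v=v_{s,\sigma}$, and the rest of $\ran(e)$ is a nonempty subset of $N_{g(\xi)}$.
Define an assignment $\vp'$ for $(F,A\cup\{y\})$ on level $\xi$ by
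\[
\vp'(a)=\vp(a)\re\xi,\qquad\vp'(\{y\})=s,\qquad\vp'(a\cup\{y\})=\vp(a)^v,
\]
for nonempty $a\sse A$ of the appropriate sizes.
Since $e(y)=v_{h(s),\sigma}$ and $q(\vp(a))^{e(y)}=h(\vp(a)^v)$, the restriction of $e$ to $F\setminus(A\cup\{y\})$ realizes $h\circ\vp'$.
By (S2), some $e'$ realizes $\vp'$.
Then $e'\cup\{(y,v)\}$ realizes $\vp$.
\end{proof}

Claim \ref{claim.reflect} takes care of the promises required by (S1).
Now let $\vp$ be required by (S4), because $\vp\re\xi$ is a promise of $q_\xi$.
Suppose first that all values of $\vp$ are in $T(\eta)$.
By (S2), $\vp\re\xi$ is not realized.
Since the extension is plain, $\vp$ is not realized, and Claim \ref{claim.reflect} applies again.

Suppose next that some value of $\vp$ is outside $T(\eta)$, and that $e$ realizes $q\circ\vp$.
Then $\ran(e)\sse N_{g(\xi')}$ for some $\xi'\in[\xi,\eta)$.
This holds by finiteness if $\eta$ is a limit, and by Fact \ref{fact.basic} (2) if $\eta$ is a successor.
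But $\vp\re\xi'$ is a promise of $q_{\xi'}$ by (S4), a contradiction.

Thus $q$ is a condition.
Any $q_\eta\le q$ satisfies (S1), (S3), (S4), and Definition \ref{defn.selfemb} (b).
For Definition \ref{defn.selfemb} (a), if $e$ realizes $\vp$ then $\hat h\circ e$ realizes $q_\eta\circ\vp$, and if $\vp$ is not realized then it is a promise of $q_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.HLregular}]
Let $\dot U$ be a $\bP(\lambda)$-name for a nonprincipal $\kappa$-complete ultrafilter on $\kappa$.
For $\zeta<\kappa$, let $\dot\tau_\zeta(\vec\al)$ name the value taken by
\begin{equation}\label{eq.limit}
c_\zeta(\{\dot G(\al)\re\gamma:\al\in\vec\al\})
\end{equation}
for $\dot U$-almost all $\gamma$.
Apply Lemma \ref{lem.homog} to these names.

We build a system by recursion.
At stage $\eta$, take $q$ from Lemma \ref{lem.continue}.
If $\eta=\xi+1$, extend $q$ so that it gives every tuple from $T(\eta)$ a $g(\xi)$-value.
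Choose any well-order $\prec_\eta$ of $T(\eta)$, and take $j$ from Fact \ref{fact.values} (2).
By the $\kappa$-completeness of $\dot U$, there are $\gamma\ge\hgt(q)$ and $p\le j(q)$ of height at least $\gamma$ such that $p$ forces (\ref{eq.limit}) to equal $\dot\tau_\zeta(\vec\al)$, whenever $\zeta<\hgt(q)$ and $\vec\al=j(\vec t\,)$ for a $\prec_\eta$-increasing tuple $\vec t$.
Let $q_\eta$ have height $\gamma$, the same domain and promises as $q$, and the nodes $p(j(i))\re\gamma$.
Then $q_\eta\le q$.
Moreover, if $\vec t$ is $\prec_\eta$-increasing, $\zeta<\hgt(q)$, and $q$ gives $\vec t$ the $\zeta$-value $\nu$, then $c_\zeta(h[\ran(\vec t\,)])=\nu$.

Now suppose that $Y\sse T(\eta)$ plainly extends $X\sse T(\xi+1)$, and let $\vec t$ be the $\prec_\eta$-increasing enumeration of $Y$.
The condition $q$ used at stage $\eta$ itself continues the system, so (\ref{eq.inherit}) applies to it.
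Therefore $c_{g(\xi)}(h[Y])$ is the $g(\xi)$-value which $q_{\xi+1}$ gives to $\vec t\re(\xi+1)$.
This tuple is one of the at most $d!$ enumerations of $X$.
\end{proof}

\section{Halpern--\Lauchli\ with promises at a singular cardinal}\label{sec.singular}

We use the following properties of Prikry forcing with a normal measure $U$ (see \cite{Gitik}).
It preserves cardinals, does not change $V_\kappa$, and adds a cofinal $\om$-sequence in $\kappa$.
A condition $(u,A)$ is in the generic filter if $u$ is an initial segment of this sequence and the rest of the sequence lies in $A$.
Finally, if $\theta<\kappa$, then a name for an ordinal below $\theta$ can be decided by shrinking $A$ without changing the stem $u$.

\begin{thm}\label{thm.HLsingular}
Let $\kappa$ and $U$ be as in Theorem \ref{thm.singular}, and let $\lgl\theta_\zeta:\zeta<\kappa\rgl\in V$ be a sequence of cardinals below $\kappa$.
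The following holds in the Prikry extension.
Given colorings $c_\zeta$ of the level sets into $\theta_\zeta$, there are a self-embedding $h$, with level map $g$, and a function $\pi:\kappa\to\om$ such that for all $m<\om$, $\xi<\kappa$, and level sets $X\sse T(\xi+1)$,
\[
|\{c_{g(\xi)}(h[Y]):Y\text{ plainly extends }X\text{ and }\pi(\lev(Y))=m\}|\le(d!)^2.
\]
\end{thm}

\begin{proof}
Work in $V$.
Fix names $\dot c_\zeta$ for the colorings and a Prikry condition $(u^*,A^*)$.
We will shrink $A^*$ so as to force the conclusion.
Below, $u$ ranges over finite increasing sequences of ordinals above $u^*$.
For each $u$, $\zeta$, and level set $Y$, choose $A_{u,\zeta,Y}\in U$ and $c^u_\zeta(Y)<\theta_\zeta$ such that
\begin{equation}\label{eq.stem}
({u^*}^\frown u,A_{u,\zeta,Y})\Vdash\dot c_\zeta(Y)=c^u_\zeta(Y).
\end{equation}

The self-embedding will be a composition $h_0\circ h_1$.
(It is immediate from Definition \ref{defn.selfemb} that self-embeddings are closed under composition.)
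To obtain $h_0$ and its level map $g_0$, apply Theorem \ref{thm.HLregular} to the colorings
\[
Y\mapsto\lgl c^u_{\zeta'}(Y):\zeta'\le\zeta,\ u\sse\zeta+1\rgl,\qquad\zeta<\kappa.
\]
Then whenever $Z\sse T(\gamma+1)$ is a level set, $\zeta\le\gamma$, and $u\sse\gamma+1$, the set
\begin{equation}\label{eq.E}
E^u_\zeta(Z)=\{c^u_{g_0(\zeta)}(h_0[Y]):Y\text{ plainly extends }Z\}
\end{equation}
has at most $d!$ elements.
The purpose of $h_1$ is to control these sets when $\gamma$ is a Prikry point.

Since $\bP(\lambda)$ is $\kappa$-directed closed, $U$ generates a $\kappa$-complete filter in its generic extension, and $\kappa$ is strongly compact there.
Let $\dot U$ be a $\bP(\lambda)$-name for a $\kappa$-complete ultrafilter extending $U$.
If $u\ne\emptyset$ and $\zeta\le\max u$, let $\dot\tau_{\zeta,u,0}(\vec\al)$ name
\[
E^u_\zeta(\{\dot G(\al)\re(\max u+1):\al\in\vec\al\}),
\]
and otherwise let it name $\emptyset$.
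Let $\dot\tau_{\zeta,u,l+1}(\vec\al)$ name the value taken by $\dot\tau_{\zeta,u^\frown\gamma,l}(\vec\al)$ for $\dot U$-almost all $\gamma$.
This value exists, since all of these are finite subsets of $\theta_{g_0(\zeta)}$.
Apply Lemma \ref{lem.homog} to these names.

Let $\rho(\emptyset)=0$, and let $\rho(u)=\max u$ otherwise.
We define by recursion a tree of sequences $u$.
To each $u$ in the tree we attach a system of length $\rho(u)$ and a well-order $\prec_u$ of $T(\rho(u))$.
Begin with the empty sequence, the empty system, and any well-order of $T(0)$.

Given $u$ in the tree, take $q$ from Lemma \ref{lem.continue} for its system, and take $j$ from Fact \ref{fact.values} (2) for $\prec_u$.
Let $A_u$ be the set of limit ordinals $\gamma$ above $\hgt(q)$, $u^*$, and $u$ for which some $p\le j(q)$ forces
\begin{equation}\label{eq.cross}
\dot\tau_{\zeta,u^\frown\gamma,l}(j(\vec t\,))=\dot\tau_{\zeta,u,l+1}(j(\vec t\,))
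\end{equation}
for all $\zeta<\hgt(q)$, $l<\om$, and $\prec_u$-increasing tuples $\vec t$.
There are fewer than $\kappa$ equations here, so $j(q)$ forces $A_u\in\dot U$.
Since $\dot U$ extends $U$, it follows that $A_u\in U$.

For each $\gamma\in A_u$, put $u^\frown\gamma$ into the tree.
Choose a witness $p$ of height above $\gamma$, and continue the system with $q_{\rho(u)}=j^*(p)\le q$.
By Fact \ref{fact.values} (2), the following holds for $\zeta$, $l$, and $\vec t$ as in (\ref{eq.cross}).
\begin{enumerate}
\item[$(*)$] If $q$ gives $\vec t$ the $(\zeta,u,l+1)$-value $\nu$, then $q_{\rho(u)}$ gives $\vec t$ the $(\zeta,u^\frown\gamma,l)$-value $\nu$.
\end{enumerate}
Now continue the system to length $\gamma$.
In doing so, arrange that for $\rho(u)\le\xi<\gamma$ and $l<\om$, the condition $q_{\xi+1}$ gives every tuple from $T(\xi+1)$ a $(\hgt(q_\xi),u^\frown\gamma,l)$-value.
Lastly, choose the well-order $\prec_{u^\frown\gamma}$ of $T(\gamma)$ so that
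\begin{equation}\label{eq.orders}
s\re\rho(u)\prec_u t\re\rho(u)\quad\text{implies}\quad s\prec_{u^\frown\gamma}t.
\end{equation}
This completes the recursion.

By normality, there is an $A\sse A^*$ in $U$ such that each $\gamma\in A$ is closed under $g_0$, satisfies $T(\xi)\in V_\gamma$ for all $\xi<\gamma$, and belongs to all of the sets $A_u$ and $A_{u,\zeta,Y}$ whose indices are in $V_\gamma$.
Pass to a Prikry extension whose generic filter contains $(u^*,A)$.
Let $\lgl\kappa_m:m<\om\rgl$ be the part of the Prikry sequence after $u^*$, and put
\[
u_m=\lgl\kappa_0,\dots,\kappa_m\rgl,\qquad\rho_0=0,\qquad\rho_{m+1}=\kappa_m.
\]
Each $u_m$ is in the tree.
The union of their systems defines a self-embedding $h_1$ with level map $g_1$.
Let $h=h_0\circ h_1$ and $g=g_0\circ g_1$, and let $\pi(\eta)=m$ when $\rho_m\le\eta<\rho_{m+1}$.
By construction, $\pi(\eta)=m$ implies
\[
\kappa_m<g_1(\eta)\le g(\eta)<\kappa_{m+1}.
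\]

Fix a level set $X\sse T(\xi+1)$, and let $\zeta=g_1(\xi)$ and $m_0=\pi(\xi)=\pi(\xi+1)$.
Suppose that $Y$ plainly extends $X$ and $\pi(\lev(Y))=m$, so that $m\ge m_0$.
By (\ref{eq.stem}) and the choice of $A$,
\[
c_{g(\xi)}(h[Y])=c^{u_m}_{g_0(\zeta)}(h_0[h_1[Y]]).
\]
By Lemma \ref{lem.preserve} (1), $h_1[Y]$ plainly extends $X^*=h_1[X]\re(\zeta+1)$.
\vskip.1in

\noindent{\bf Case 1.} $m=m_0$.
Then $u_m\sse\zeta$, so the color belongs to $E^{u_m}_\zeta(X^*)$.
This set does not depend on $Y$ and has at most $d!$ elements.
\vskip.1in

\noindent{\bf Case 2.} $m>m_0$.
Then $\zeta<\kappa_m$, and $h_1[Y]$ plainly extends $Z=h_1[Y]\re(\kappa_m+1)$.
So the color belongs to $E^{u_m}_\zeta(Z)$.
It suffices to show that there are at most $d!$ possibilities for this set.

Enumerate $Y$ as $\vec t$ so that $\vec t\re\rho_{m_0+1}$ is $\prec_{u_{m_0}}$-increasing.
By (\ref{eq.orders}), $\vec t\re\rho_i$ is $\prec_{u_{i-1}}$-increasing whenever $m_0<i\le m$.
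Let $\nu$ be the $(\zeta,u_{m_0},m-m_0)$-value which $q_{\xi+1}$ gives to $\vec t\re(\xi+1)$.
Applying (\ref{eq.inherit}) and $(*)$ alternately, we see that for $m_0<i\le m$, the condition $q_{\rho_i}$ gives $\vec t\re\rho_i$ the $(\zeta,u_i,m-i)$-value $\nu$.
Since $q_{\rho_m}$ has height above $\kappa_m$, the case $i=m$ says that $E^{u_m}_\zeta(Z)=\nu$.
But $\nu$ depends only on $m$ and on the enumeration $\vec t\re(\xi+1)$ of $X$.
\end{proof}

\section{Finite big Ramsey degrees}

We now iterate the theorems of the last two sections.
Let $C_d=b_d\cdot(d!)^2$, where $b_d$ is the bound on the number of successors of a level set.

\begin{lem}\label{lem.traces}
Work either under the hypothesis of Theorem \ref{thm.regular}, or in the Prikry extension of Theorem \ref{thm.singular}.
Let $c$ color the traces of length $R$ with $\theta<\kappa$ colors.
Then there are a self-embedding $h$ and a function $\pi:\kappa\to\om$ such that $c(h(\bX))$ takes at most $C_d^R$ values as $\bX$ ranges over the traces with a given first term $X_0$ and a given sequence $\lgl\pi(\lev(X_i)):1\le i\le R\rgl$.
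In the first setting, $\pi$ can be taken to be constant.
\end{lem}

\begin{proof}
The proof is by induction on $R$, the case $R=0$ being trivial.
Let $c$ color the traces of length $R+1$.
For a level set $Y$, let $c_\zeta(Y)$ be the function $\bX\mapsto c(\bX^\frown Y)$ on the traces of length $R$ which end on level $\zeta$, with value $0$ when $\bX^\frown Y$ is not a trace.
The number $\theta_\zeta$ of such functions is less than $\kappa$, and it is computed in $V_\kappa$, so the sequence of the $\theta_\zeta$ lies in the ground model.
Apply Theorem \ref{thm.HLregular} or Theorem \ref{thm.HLsingular} to obtain $h_1$ and $\pi_1$, with $\pi_1$ constant in the first setting.

For each trace $\bX$ of length $R$ and each $m<\om$, the set
\[
D(\bX,m)=\{c(h_1(\bX^\frown Y)):\bX^\frown Y\text{ is a trace and }\pi_1(\lev(Y))=m\}
\]
has at most $C_d$ elements, since $Y$ plainly extends one of the at most $b_d$ successors of the last term of $\bX$.
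As $\kappa$ is a strong limit, the coloring $\bX\mapsto\lgl D(\bX,m):m<\om\rgl$ has fewer than $\kappa$ colors.
Apply the induction hypothesis to it, obtaining $h_2$, with level map $g_2$, and $\pi_2$.
Let $h=h_1\circ h_2$, and let $\pi(\eta)$ code the pair $(\pi_2(\eta),\pi_1(g_2(\eta)))$.

If $\bX^\frown Y$ is a trace, then so is its image under $h_2$, by Lemma \ref{lem.preserve}.
Hence
\[
c(h(\bX^\frown Y))\in D\big(h_2(\bX),\pi_1(g_2(\lev(Y)))\big).
\]
Once $X_0$ and the values of $\pi$ are given, there are at most $C_d^R$ possibilities for the set on the right.
\end{proof}

We now restate the main theorems and prove them.

\begin{thmA}
Let $\cF$ be a finite set of $r$-irreducible $\cL$-structures and let $1\le n<\om$.
There is a $t<\om$ with the following property.
If $\kappa$ is measurable in every generic extension by $\kappa$-directed closed forcing, then $\bK\to(\bK)^n_{\theta,t}$ for every universal $\cF$-free structure $\bK$ of cardinality $\kappa$ and every $\theta<\kappa$.
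\end{thmA}

\begin{proof}
Take $d$, $X_0$, and $R$ from Lemma \ref{lem.copy}, and let
\[
t=C_d^R\cdot 2^{(R+1)d|\Sigma|}.
\]
Order $\bK$ in type $\kappa$.
Then $M=\bK^\sharp$ is complete and $\cG$-free.
By universality, $N^\flat$ embeds into $\bK$.
So by Lemma \ref{lem.decode}, it suffices to show that for each $c:[N]^n\to\theta$, there is a copy of $M$ in $N$ on which $c$ takes at most $t$ values.

Color each trace $\bX$ of length $R$ by the set
\[
\bar c(\bX)=\{c(S):S\in[B(\bX)]^n\},
\]
which has at most $2^{(R+1)d|\Sigma|}$ elements.
By Lemma \ref{lem.traces}, there is a self-embedding $h$ such that the union of the sets $\bar c(h(\bX))$, over all traces of length $R$ starting with $X_0$, has at most $t$ elements.
Let $M'\sse N$ be a copy of $M$ given by Lemma \ref{lem.copy}.
Since $M'$ is complete, $\hat h[M']$ is also a copy of $M$.
Each of its $n$-element subsets is contained in $\hat h[B(\bX)]=B(h(\bX))$ for one of these traces $\bX$.
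\end{proof}

\begin{thmB}
Let $\cF$ be a finite set of $r$-irreducible $\cL$-structures.
Suppose that $\kappa$ is strongly compact in every generic extension by $\kappa$-directed closed forcing, and let $U$ be a normal measure on $\kappa$.
After Prikry forcing with $U$, every universal $\cF$-free structure of cardinality $\kappa$ has finite big Ramsey degrees.
\end{thmB}

\begin{proof}
Work in the Prikry extension.
Let $\theta$ be finite, and let $M$, $c$, $\bar c$, and $t$ be as in the previous proof.
Apply Lemma \ref{lem.traces} to $\bar c$, obtaining $h$ and $\pi$.
Choose uncountable regular cardinals $\mu_0<\mu_1<\cdots$ with supremum $\kappa$, and sets $\Lambda_i\sse(\mu_i,\mu_{i+1})$ of cardinality $\mu_{i+1}$ on which $\pi$ is constant.

For $i_1\le\dots\le i_R$, let $D(i_1,\dots,i_R)\sse\theta$ be the union of the sets $\bar c(h(\bX))$, over all traces $\bX$ which start with $X_0$ and satisfy $\lev(X_k)\in\Lambda_{i_k}$ for $1\le k\le R$.
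This set has at most $t$ elements.
Since $\theta$ is finite, Ramsey's Theorem gives an infinite $J\sse\om$ on which $D(i_1,\dots,i_R)$ depends only on which consecutive indices are equal.
Apply Lemma \ref{lem.copy} with $\Lambda=\bigcup_{i\in J}\Lambda_i$ to obtain a copy $M'$ of $M$.
Then $c$ takes at most $2^{R-1}t$ values on $[\hat h[M']]^n$, and this bound does not depend on $\theta$.
\end{proof}

\section{Open Problems}

Our proofs give upper bounds only, and we have not tried to optimize them.

\begin{question}
What are the exact big Ramsey degrees of the Henson graphs in Theorems \ref{thm.regular} and \ref{thm.singular}?
In the regular case, are they obtained from the characterization in \cite{Exact} by recording, in addition, a linear order at each critical level?
\end{question}

Fact \ref{fact.limits} leaves a wide gap in consistency strength.

\begin{question}
Is a weakly compact cardinal enough to obtain an inaccessible $\kappa$ at which the saturated triangle-free graph has finite big Ramsey degrees?
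\end{question}

Zero extensions, and so free amalgamation, are used in both Lemma \ref{lem.forcing} and Lemma \ref{lem.continue}.

\begin{question}
Do Theorems \ref{thm.regular} and \ref{thm.singular} hold for the universal partial order of cardinality $\kappa$?
\end{question}

\end{document}
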